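\documentclass[12pt]{amsart}
\usepackage{amssymb}
\def\L{\operatorname{L}}
\def\N{\operatorname{N}}
\def\H{\operatorname{H}}
\def\gp{\operatorname{gp}}
\def\het{\operatorname{ht}}
\def\Hom{\operatorname{Hom}}
\def\Spec{\operatorname{Spec}}
\def\Im{\operatorname{Im}}
\def\Pol{\operatorname{Pol}}
\def\conv{\operatorname{conv}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\PP{{\mathbb P}}
\def\TT{{\mathbb T}}
\def\sss{{\mathfrak s}}
\def\ttt{{\mathfrak t}}
\let\epsilon=\varepsilon
\let\phi=\varphi

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\begin{document}

\title{Polytopal linear maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 13F20, 14M25; Secondary 52B20}
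\keywords{Polytopal algebra, graded homomorphism, tameness, toric variety, Newton polytope}

\begin{abstract}
We classify the graded homomorphisms between polytopal algebras over an
arbitrary field. Each of them is a composite of monomial maps and one family of
commuting elementary automorphisms. The classification proves the tameness
conjecture of Bruns and Gubeladze. It also shows that one polytopal algebra
embeds into another exactly if there is an injective lattice map between the
polytopes.

Furthermore we determine the irreducible components of the variety of all
homomorphisms between two polytopal algebras. They are indexed by a set that
does not depend on the field, and the normalization of each of them is the toric
variety of an explicit lattice polytope. If the target is only a homogeneous
semigroup ring, then every stable birational type defined over $\QQ$ occurs.
\end{abstract}

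\maketitle

\section{Introduction}

A lattice polytope $P$ and a field $k$ determine the {\em polytopal algebra}
$k[P]$. It has one generator of degree $1$ for each lattice point of $P$, and its
relations record the affine dependencies among these points. Polytopal algebras
and their graded homomorphisms form a category $\Pol_k$. Unit simplices give
polynomial rings, so $\Pol_k$ contains ordinary linear algebra. Geometrically,
its morphisms are the linear maps between the affine cones over projective toric
varieties.

Bruns and Gubeladze have proposed to extend linear algebra to $\Pol_k$. The
guiding question, raised in the introduction of \cite{BG2}, is how far the
morphisms of $\Pol_k$ are governed by the affine maps of lattice polytopes. They
answered it for automorphisms in \cite{BG1} and studied retractions in
\cite{BG2}. For arbitrary morphisms they formulated the following statements,
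the first in \cite[Conjecture 4.1]{BG3} and the second, as an expectation, in
\cite[Remark 8.3]{BG2}.
\medskip

\noindent{\bf Tameness conjecture.} {\em All morphisms of $\Pol_k$ arise from the
identity of $k$ by free extensions, Minkowski sums, homothetic blow-ups,
polytope changes and compositions. For idempotent endomorphisms these steps can
be brought into a normal form.}
\medskip

\noindent{\bf Embedding conjecture.} {\em If $k[P]$ embeds into $k[Q]$, then $P$
embeds into $Q$.}
\medskip

The operations are recalled in Section \ref{tame}. Tameness was known for
automorphisms, for certain retractions, and for morphisms whose source is a
Veronese subalgebra of a polynomial ring \cite{BG1,BG2,BG3}. Erlandsson
\cite{Er} showed that it passes to multiples, joins and products of polytopes.
The embedding conjecture was proved for a segment $P$ and a polygon $Q$ in
\cite[Proposition 8.2]{BG2}.

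We prove both conjectures, and we describe the totality of all morphisms
$k[P]\to k[Q]$. The results are expressed in terms of a finite set of {\em
Minkowski structures} $\sss$, depending only on $P$ and $Q$. Each of them defines a
lattice polytope $P_\sss$.
\begin{itemize}
\item[(1)]
Every nonzero morphism is the composite of a face retraction, a toric
automorphism, the inclusion of a face into some $P_\sss$, commuting elementary
automorphisms of $k[P_\sss]$, and a lattice map $P_\sss\to Q$ (Theorem \ref{normal}).
\item[(2)]
The tameness conjecture holds over every field, with a normal form for all
morphisms (Theorem \ref{tamethm}).
\item[(3)]
For algebraically closed $k$ the irreducible components of $\Hom(k[P],k[Q])$
correspond bijectively to the maximal Minkowski structures. The component of
$\sss$ is a finite birational image of $\Spec k[P_\sss]$, and we give its dimension
and degree (Theorem \ref{comp}). The number of morphisms over a finite field is a
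polynomial in the size of the field (Proposition \ref{count}).
\item[(4)]
On each component the dimension of the image attains its maximum at a monomial
morphism (Theorem \ref{rank}). Hence the embedding conjecture holds, an embedding
of polytopes being an injective lattice map (Corollary \ref{emb}).
\item[(5)]
Convexity of the target is essential: without it the components can have any
stable birational type defined over $\QQ$ (Theorem \ref{univ}).
\end{itemize}
Statement (1) is the polytopal form of Gaussian elimination, and (3) is the
polytopal form of the fact that $\Hom(V,W)$ is again a vector space. Throughout,
$\Hom(k[P],k[Q])$ carries its reduced structure. We make no claim about the
scheme defined by its natural equations.

Our starting point is unique factorization in a Laurent polynomial ring. This
tool is not new. It is used for special sources in \cite{BG2,BG3}, and it
underlies the descriptions of maps to toric varieties in \cite{Cox,CKM,BB}. The
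closest predecessors of (3) are due to Ilten and Zotine \cite{IZ} and to Ilten and
Levinson \cite{IL}. They index the maximal families of linear subspaces and of
smooth rational curves on a projective toric variety by Cayley structures. In
our terms these are cases in which $Q$ is a unit simplex or a segment, and we have
taken from them the idea of ordering the combinatorial data by degeneration. The
polytope $P_\sss$ generalizes the doubling along a facet introduced in \cite{BG4}.
\bigskip

\noindent{\em Conventions and terminology.}\enspace
The field $k$ is arbitrary unless stated otherwise, and {\em morphism} means graded
$k$-algebra homomorphism. For a lattice polytope $P\subset\RR^d$ we set
$\L_P=P\cap\ZZ^d$. The points $(x,1)$, $x\in\L_P$, generate the semigroup
$S_P\subset\ZZ^{d+1}$, and $k[P]=k[S_P]$. We identify $x$ with $(x,1)$ and put
$k[\emptyset]=k$. The unit $n$-simplex is denoted by $\Delta_n$.

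A {\em lattice map} $\phi:P\to Q$ is an affine map with $\phi(\L_P)\subset\L_Q$.
It induces a morphism $k[\phi]:k[P]\to k[Q]$. Two lattice polytopes are {\em
isomorphic} if there are mutually inverse lattice maps between them. For a face
$F$ of $P$ the {\em face retraction} $\pi_F:k[P]\to k[F]$ fixes $\L_F$ and
annihilates the other lattice points. An element $\chi$ of the torus
$\TT(P)=\Hom(\gp(S_P),k^*)$ defines the {\em toric automorphism}
$\tau_\chi:x\mapsto\chi(x)x$. Composites of morphisms of these three types are
called {\em monomial}.

From now on $P\subset\RR^d$ and $Q\subset\RR^e$ are nonempty lattice polytopes.
We write $y^u$, $u\in\ZZ^e$, for the terms of the Laurent polynomial ring
$k[\ZZ^e]$, and $\N(p)$ for the Newton polytope of $p\in k[\ZZ^e]$. Recall that
$\N(pq)=\N(p)+\N(q)$. We regard $k[Q]$ as the subalgebra of $k[\ZZ^e][z]$ generated
by the $y^uz$, $u\in\L_Q$. A morphism $f:k[P]\to k[Q]$ is then given by
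$$
f(x)=f_xz,\qquad x\in\L_P,
$$
where the $f_x$ are Laurent polynomials with $\N(f_x)\subset Q$ that satisfy the
binomial relations of $k[P]$. We call $f$ {\em zero} if all $f_x$ vanish.

A polytope is {\em anchored} if its lexicographically smallest point is $0$. A
Laurent polynomial is {\em monic} if its Newton polytope is anchored and its
constant term is $1$. Products of monic polynomials are monic, and every prime
element of $k[\ZZ^e]$ is associated to exactly one monic prime.

\section{Minkowski structures}\label{mink}

We first locate the lattice points that survive under a morphism.

\begin{lemma}\label{face}
Let $f$ be a homomorphism from $k[P]$ to a domain. Then the set of all
$x\in\L_P$ with $f(x)\ne0$ is $\L_F$ for a (possibly empty) face $F$ of $P$.
\end{lemma}

\begin{proof}
Suppose that the set is nonempty. Let $F$ be the smallest face containing it, and
$s\in S_F$ the sum of its elements. Then $s$ lies in the relative interior of the
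cone over $F$. So every $x\in\L_F$ divides a power of the term $s$ in $k[F]$. Since
$f(s)\ne0$, it follows that $f(x)\ne0$.
\end{proof}

We call $F$ the {\em support} of $f$. For $F\ne\emptyset$ set
$$
A(F)=\Hom(\gp(S_F),\ZZ).
$$
Its elements are the affine functions on $F$ that are integral on $\L_F$. In the
same way we view homomorphisms $\gp(S_F)\to\ZZ^e$ as affine maps on $F$. Let
$A_+(F)$ be the set of those $a\in A(F)$ that are nonnegative on $F$. It consists of the
lattice points of a full-dimensional pointed rational cone. Therefore it
generates the group $A(F)$, and its indecomposable elements form a finite
generating set, the Hilbert basis $\H(F)$.

\begin{proposition}\label{factor}
Let $F$ be a nonempty face of $P$. The morphisms $f:k[P]\to k[Q]$ with support $F$
correspond bijectively to the following data: an element $\chi\in\TT(F)$, a
homomorphism $\mu:\gp(S_F)\to\ZZ^e$, and functions $a_q\in A_+(F)$, indexed by the
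monic primes $q$ and almost all zero, such that
$$
\mu(x)+\sum_q a_q(x)\N(q)\subset Q,\qquad x\in\L_F.
$$
The correspondence is given by $f_x=\chi(x)y^{\mu(x)}\prod_q q^{a_q(x)}$ for
$x\in\L_F$.
\end{proposition}

\begin{proof}
The assignment $x\mapsto f_x$ extends to a homomorphism from $\gp(S_F)$ to the
multiplicative group of the fraction field of $k[\ZZ^e]$. This group is
$k^*\times\ZZ^e\times\bigoplus_q\ZZ$, and $\chi$, $\mu$ and the $a_q$ are the
components of the homomorphism. As $f_x$ is a Laurent polynomial, $a_q(x)\ge0$.
The displayed Minkowski sum is $\N(f_x)$.

Conversely, the polynomials defined by such data satisfy the relations of $k[F]$,
and their Newton polytopes lie in $Q$. So they define a morphism $k[F]\to k[Q]$,
which we compose with $\pi_F$.
\end{proof}

It is useful to collect the primes according to the Hilbert basis. A {\em
Minkowski structure} for $(P,Q)$ is a triple
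$$
\sss=\bigl(F,\mu,(D_a)_{a\in\H(F)}\bigr)
$$
consisting of a nonempty face $F$ of $P$, a homomorphism $\mu:\gp(S_F)\to\ZZ^e$,
and anchored lattice polytopes $D_a\subset\RR^e$ such that
\begin{equation}\label{cond}
\mu(x)+\sum_{a\in\H(F)}a(x)D_a\subset Q,\qquad x\in\L_F.
\end{equation}
The $D_a$ may be points. There are only finitely many Minkowski structures. In
fact, all $D_a$ contain $0$, so $\mu(\L_F)\subset\L_Q$. Moreover, choosing $x$ with
$a(x)\ge1$ we get $D_a\subset Q-Q$.

Let $\xi:k[F]\to k$ be a $k$-algebra homomorphism, for example an element of
$\TT(F)$. Let $p=(p_a)$ be a family of nonzero Laurent polynomials with
$\N(p_a)\subset D_a$. Then the formula
\begin{equation}\label{param}
f_x=\xi(x)\,y^{\mu(x)}\prod_{a\in\H(F)}p_a^{a(x)}\quad\text{for }x\in\L_F,
\qquad f_x=0\quad\text{for }x\notin\L_F
\end{equation}
defines a morphism $k[P]\to k[Q]$. We denote it by $f(\sss;\xi,p)$.

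\begin{corollary}\label{every}
Every nonzero morphism $k[P]\to k[Q]$ is of the form $f(\sss;\chi,p)$, where
$\chi\in\TT(F)$ and the $p_a$ are monic with $\N(p_a)=D_a$.
\end{corollary}

\begin{proof}
In Proposition \ref{factor} write $a_q=\sum_a m_{aq}a$ with $m_{aq}\in\ZZ_+$. Put
$p_a=\prod_q q^{m_{aq}}$ and $D_a=\N(p_a)$.
\end{proof}

Now we attach a polytope to $\sss$. Let $U_a=\L_{D_a}$, let $U$ be the set of all
pairs $(a,u)$ with $u\in U_a$, and put $d_a=\#U_a-1$. We define
$$
P_\sss=\Bigl\{(x,n)\in F\times\RR_+^U\ \Big|\ \sum_{u\in U_a}n_{a,u}=a(x)
\text{ for all }a\in\H(F)\Bigr\}.
$$
Its fiber over $x\in F$ is the product of the simplices $a(x)\Delta_{d_a}$.

\begin{lemma}\label{Ps}
\begin{itemize}
\item[(a)]
Every nonempty face of $P_\sss$ is defined by conditions
$$
x\in G,\qquad n_{a,u}=0\quad\text{for }u\notin U'_a,
$$
where $G$ is a nonempty face of $F$ and the $U_a'\subset U_a$ are nonempty.
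\item[(b)]
$P_\sss$ is a lattice polytope of dimension $\dim F+\sum_a d_a$. Omitting the
coordinates $n_{a,0}$ gives an isomorphism
$\gp(S_{P_\sss})\approx\gp(S_F)\oplus\bigoplus_a\ZZ^{d_a}$.
\item[(c)]
The formula $\phi(x,n)=\mu(x)+\sum n_{a,u}u$ defines a lattice map
$\phi:P_\sss\to Q$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider a linear form $\ell(x)+\sum w_{a,u}n_{a,u}$, and let $U_a'$ be the set of
those $u$ for which $w_{a,u}$ takes its largest value $w_a$. The maximum of the
form on the fiber over $x$ is $\ell(x)+\sum w_aa(x)$. It is attained exactly where
$n_{a,u}=0$ for $u\notin U'_a$. Since this maximum is an affine function of $x$, we
obtain (a).

By (a) every nonempty face contains a lattice point, so $P_\sss$ is a lattice
polytope. For each $a$ there is $x\in\L_F$ with $a(x)\ge1$. Hence the vectors
$$
v_{a,u}=e_{a,u}-e_{a,0},\qquad u\in U_a\setminus\{0\},
$$
are differences of lattice points of $P_\sss$; here the $e_{a,u}$ are the unit
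vectors of $\ZZ^U$. This gives (b). Finally, for a lattice point $(x,n)$ the
lattice point $\phi(x,n)$ lies in the left hand side of \eqref{cond}.
\end{proof}

\section{The normal form}\label{nf}

We recall the elementary automorphisms of \cite{BG1}. A nonzero lattice vector $v$
is a {\em column vector} of a lattice polytope $R$ if there is a facet of $R$ such
that $x+v\in R$ for all lattice points $x$ of $R$ outside this facet. For $s\in S_R$
let $\het_v(s)$ be the largest integer $m$ with $s+mv\in S_R$. For each
$\lambda\in k$ the assignment $s\mapsto(1+\lambda v)^{\het_v(s)}s$ is a graded
automorphism $e_v^\lambda$ of $k[R]$, called {\em elementary}. For a unit simplex
one obtains the elementary matrices.

\begin{theorem}\label{normal}
For every nonzero morphism $f:k[P]\to k[Q]$ there is a Minkowski structure $\sss$
such that $f$ is the composite
$$
k[P]\xrightarrow{\ \pi_F\ }k[F]\xrightarrow{\ \tau_\chi\ }k[F]
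\xrightarrow{\ k[\nu]\ }k[P_\sss]\xrightarrow{\ \epsilon\ }k[P_\sss]
\xrightarrow{\ k[\phi]\ }k[Q].
$$
Here $\nu$ is an isomorphism of $F$ onto a face of $P_\sss$, the map $\epsilon$ is a
product of commuting elementary automorphisms, and $\phi$ is the lattice map of
Lemma \ref{Ps}.

In particular, the category $\Pol_k$ is generated by monomial morphisms and
elementary automorphisms.
\end{theorem}

\begin{proof}
Write $f=f(\sss;\chi,p)$ as in Corollary \ref{every}, and let
$$
p_a=1+\sum_{u\in U_a\setminus\{0\}}c_{a,u}y^u.
$$
We embed $k[P_\sss]$ into the polynomial ring over $k[F]$ in variables $X_{a,u}$ by
sending $(x,n)$ to $x\prod X_{a,u}^{n_{a,u}}$. Let $\nu(x)$ be the point over $x$ at
which all $n_{a,u}$ with $u\ne0$ vanish. Then $\nu(F)$ is a face, and
$k[\nu](x)=x\prod_aX_{a,0}^{a(x)}$.

If $d_a>0$, then $n_{a,0}=0$ defines a facet of $P_\sss$. Each $v=v_{a,u}$ is a
column vector for this facet, and $\het_v=n_{a,0}$. Therefore $e_v^\lambda$ is
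induced by the substitution $X_{a,0}\mapsto X_{a,0}+\lambda X_{a,u}$. All these
substitutions commute. Let $\epsilon$ be the product of the $e_{v_{a,u}}^{c_{a,u}}$.
For $x\in\L_F$ we get
$$
(\epsilon\circ k[\nu]\circ\tau_\chi)(x)=\chi(x)\,x\prod_a
\Bigl(X_{a,0}+\sum_{u\ne0}c_{a,u}X_{a,u}\Bigr)^{a(x)}.
$$
The morphism $k[\phi]$ replaces $x$ by $y^{\mu(x)}z$ and $X_{a,u}$ by $y^u$. The
result is $f_xz$. The zero morphism is monomial, since it factors through
$\pi_\emptyset$.
\end{proof}

\begin{remark}
The theorem applies to the wild retractions constructed in \cite[\S5]{BG2}. There
is no conflict with those examples. They exclude factorizations through monomial
surjections, whereas $\nu$ passes to a polytope of larger dimension.
\end{remark}

\section{Tame homomorphisms}\label{tame}

Let $f:k[P]\to k[Q]$ be a morphism. Besides composition, we need three of the four
operations of \cite[\S4]{BG3}.
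\begin{itemize}
\item[(i)]
{\em Polytope change.} One restricts $f$ to $k[P']$ for a lattice subpolytope
$P'\subset P$ and takes as the target any $k[Q']$ that contains $f(k[P'])$. One may
also replace the polytopes by isomorphic ones.
\item[(ii)]
{\em Homothetic blow-up.} If $f$ has support $P$, then it extends to the
normalizations, and their components of degree $c$ yield a morphism
$f^{(c)}:k[cP]\to k[cQ]$.
\item[(iii)]
{\em Free extension.} If $P'$ is a pyramid over $P$ whose only new lattice point
is the apex, then one extends $f$ to $k[P']$ by sending the apex to any element of
degree $1$.
\end{itemize}
The fourth operation, the Minkowski sum, multiplies the polynomials $f_x$ of two
morphisms. A morphism is {\em tame} if it arises from the identity of $k$ by these
operations and compositions. Let us call it {\em basic} if it arises from the
inclusion of $k$ into a polytopal algebra by free extensions, followed by one
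homothetic blow-up and a polytope change. Basic morphisms are tame, since such an
inclusion is a polytope change of the identity of $k$.

\begin{theorem}\label{tamethm}
Every morphism $f:k[P]\to k[Q]$ is tame. More precisely, $f$ is basic if its support
is $P$. In general $f=f_0\circ\pi$, where $f_0$ is basic and $\pi$ is a polytope
change of a composite of two basic morphisms.
\end{theorem}

\begin{proof}
Suppose first that the support is $P$, and write $f=f(\sss;\chi,p)$. Let
$\H(P)=\{a_1,\dots,a_h\}$. These functions generate $A(P)$, and $\gp(S_P)$ is free
of finite rank. So every homomorphism from $\gp(S_P)$ to an abelian group has the
form $s\mapsto\prod g_i^{a_i(s)}$. Apply this to $s\mapsto\chi(s)y^{\mu(s)}$ and
absorb the monomials $g_i$ into the $p_{a_i}$. We obtain nonzero Laurent
polynomials $r_1,\dots,r_h$ with
$$
f_x=r_1^{a_1(x)}\cdots r_h^{a_h(x)},\qquad x\in\L_P.
$$

Choose a lattice polytope $D\subset\RR^e$ containing $\Delta_e$ and all $\N(r_i)$.
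Starting from $k\to k[D]$, free extensions produce the morphism
$$
g:k[\Delta_h]=k[X_0,\dots,X_h]\to k[D],\qquad X_0\mapsto z,\quad X_i\mapsto r_iz.
$$
Let $c$ be a positive integer with $c\ge a_1+\dots+a_h$ on $P$. The lattice map
$$
P\to c\Delta_h,\qquad x\mapsto(a_1(x),\dots,a_h(x)),
$$
is injective. If all $a_i(x)$ are integers, then $(x,1)\in\gp(S_P)$, and so
$x\in\L_P$. Thus the map is an isomorphism onto a lattice subpolytope of
$c\Delta_h$. The restriction of $g^{(c)}$ to this subpolytope sends $x$ to $f_xz$.
Hence $f$ is a polytope change of $g^{(c)}$.

Now let $f$ have an arbitrary support $F$. Then $f=f_0\circ\pi_F$, where $f_0$ is
the restriction of $f$ to $k[F]$, and $f_0$ is basic. Choose $b\in A_+(P)$ vanishing
exactly on $F$, and an integer $c\ge\max_Pb$. Let $t$ be the Laurent variable
belonging to the last coordinate of $P\times[0,c]$. Consider
$$
\alpha:k[P]\to k[P\times[0,c]],\qquad x\mapsto(1-t)^{b(x)}x,
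$$
and the morphism $\beta:k[P\times[0,c]]\to k[P]$ induced by the projection, which
sends $t$ to $1$. Neither of them annihilates a lattice point, so both are basic.
The composite $\beta\circ\alpha$ fixes $\L_F$ and annihilates the remaining lattice
points. Therefore $\pi_F$ is a polytope change of it.
\end{proof}

In particular, Minkowski sums can be omitted from the list of operations.

\section{The variety of homomorphisms}\label{var}

Up to Proposition \ref{count} the field $k$ is algebraically closed. The
coefficients of the $f_x$ identify $\Hom(k[P],k[Q])$ with a closed cone in the
affine space $k^{\L_P\times\L_Q}$. For a Minkowski structure $\sss$ we let $Z_\sss$
be the set of all morphisms $f(\sss;\xi,p)$.

In order to compare these sets, we split the segments among the $D_a$. The {\em
constituents} of $\sss$ are the members of the following list of pairs. If
$\dim D_a\ge2$, the list contains $(a,D_a)$. If $D_a=cE$ for a segment $E$ of
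lattice length $1$, it contains $c$ copies of $(a,E)$. If $D_a$ is a point, it
contributes nothing.

Let $\sss=(F,\mu,(D_a))$, and let $\ttt=(G,\lambda,(C_b))$ be a second Minkowski
structure, with constituents $(b_1,E_1),\dots,(b_r,E_r)$. We write $\ttt\le\sss$ if
$G\subset F$ and there exist $w_a\in\ZZ^e$ and $m_{al}\in\ZZ_+$, for $a\in\H(F)$ and
$l\in[1,r]$, such that
\begin{equation}\label{order}
w_a+\sum_lm_{al}E_l\subset D_a,\qquad
b_l=\sum_am_{al}\,a|_G,\qquad
\lambda=\mu|_G+\sum_aa|_G\,w_a.
\end{equation}
This relation does not involve $k$. For $G=F$ the $b_l$ are indecomposable in
$A_+(F)$, and \eqref{order} reduces to
\begin{equation}\label{same}
w_a+C_a\subset D_a,\qquad\lambda=\mu+\sum_aa\,w_a.
\end{equation}
Since all polytopes are anchored, $\ttt\le\sss\le\ttt$ implies $\ttt=\sss$.

\begin{theorem}\label{comp}
Let $k$ be algebraically closed.
\begin{itemize}
\item[(a)]
Each $Z_\sss$ is closed and irreducible, and there is a finite birational morphism
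$\Phi_\sss:\Spec k[P_\sss]\to Z_\sss$ given by linear forms with integer
coefficients. In particular, the normalization of $Z_\sss$ is an affine toric
variety.
\item[(b)]
One has $Z_\ttt\subset Z_\sss$ if and only if $\ttt\le\sss$. Thus $\le$ is a partial
order, and $\sss\mapsto Z_\sss$ is a bijection from its maximal elements to the
irreducible components of $\Hom(k[P],k[Q])$.
\item[(c)]
The dimension and the degree of the cone $Z_\sss$ are
$$
\delta=1+\dim F+\sum_ad_a\qquad\text{and}\qquad
(\delta-1)!\int_F\prod_a\frac{a(x)^{d_a}}{d_a!}\,dx,
$$
where $dx$ gives covolume $1$ to the lattice generated by the differences of the
points of $\L_F$.
\end{itemize}
\end{theorem}

The proof rests on the factorization of a general member of $Z_\sss$. Consider the
pairs $(\chi,p)$ with $\chi\in\TT(F)$ and $p_a$ monic, $\N(p_a)\subset D_a$. They
form the product $V_\sss$ of a torus and an affine space. We call such a pair {\em
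generic} if there are pairwise different monic primes $q_l$, one for each
constituent $(b_l,E_l)$ of $\sss$, with
$$
\N(q_l)=E_l\qquad\text{and}\qquad p_a=\prod_{b_l=a}q_l.
$$

\begin{lemma}\label{gen}
The generic pairs contain a dense open subset of $V_\sss$.
\end{lemma}

\begin{proof}
The monic polynomials with Newton polytope $D$ form a variety of dimension
$\#\L_D-1$. If $D$ is a segment, they are polynomials in one variable, and a
general one is a product of distinct linear factors.

Let $\dim D\ge2$. A factorization into two nonconstant monic polynomials gives one
of the finitely many decompositions $D=D'+D''$ into anchored lattice polytopes of
positive dimension. The products belonging to it form a family of dimension at
most $\#\L_{D'}+\#\L_{D''}-2$. Now two finite sets $A,B$ with at least two elements
in a torsion-free abelian group satisfy $\#(A+B)\ge\#A+\#B-1$, and equality holds
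only for arithmetic progressions with the same difference \cite[Chap.\ 1]{Na}. As
$D$ is not a segment, $\#\L_D\ge\#\L_{D'}+\#\L_{D''}$. Hence a general polynomial is
prime.

Finally, a fixed prime does not divide $1$, so the $p_a$ divisible by it lie in a
proper affine subspace. Therefore general polynomials $p_a$ are pairwise coprime.
\end{proof}

\begin{lemma}\label{contain}
If $(\chi,p)$ is generic for $\ttt$ and $f(\ttt;\chi,p)\in Z_\sss$, then
$\ttt\le\sss$. Conversely, if $\ttt\le\sss$, then $f(\ttt;\chi,p)\in Z_\sss$ for all
generic pairs.
\end{lemma}

\begin{proof}
The morphism $f=f(\ttt;\chi,p)$ has support $G$, and
$$
f_x=\chi(x)y^{\lambda(x)}\prod_lq_l^{b_l(x)},\qquad x\in\L_G.
$$
Suppose that $f=f(\sss;\xi,p')$. Then $G\subset F$. If $a|_G\ne0$, then $p'_a$
divides one of these $f_x$. So $p_a'$ is a scalar multiple of
$y^{w_a}\prod_lq_l^{m_{al}}$ for suitable $w_a$ and $m_{al}$. If $a|_G=0$, we put
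$w_a=0$ and $m_{al}=0$. The inclusions in \eqref{order} follow from
$\N(p'_a)\subset D_a$. The equations follow from the uniqueness of the
factorization of the $f_x$.

Conversely, given \eqref{order}, put $p'_a=y^{w_a}\prod_lq_l^{m_{al}}$ and
$\xi=\chi\circ\pi_G$. Then $f=f(\sss;\xi,p')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{comp}]
For a point $\omega:k[P_\sss]\to k$ we define $\Phi_\sss(\omega)$ to be the family
$$
f_x=\sum_{n}\ \Bigl(\prod_a\frac{a(x)!}{\prod_un_{a,u}!}\Bigr)\,
\omega(x,n)\,y^{\phi(x,n)},\qquad x\in\L_F,
$$
with $f_x=0$ for $x\notin\L_F$. The sum runs over the lattice points $(x,n)$ of
$P_\sss$ above $x$. Given $\xi$ and polynomials $p_a=\sum_uc_{a,u}y^u$, the formula
\begin{equation}\label{omega}
\omega(x,n)=\xi(x)\prod c_{a,u}^{n_{a,u}}
\end{equation}
defines such a point, and $\Phi_\sss(\omega)=f(\sss;\xi,p)$ by the multinomial
theorem.

Every point $\omega$ has the form \eqref{omega} with all $p_a\ne0$. This is clear
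for the origin. Otherwise the support of $\omega$ is a face, given by $G$ and sets
$U'_a$ as in Lemma \ref{Ps}(a). On this face $\omega$ is a character of a subgroup
of $\gp(S_G)\oplus\bigoplus_a\ZZ^{U_a'}$. Since $k^*$ is divisible, the character
extends to the whole group. This defines $\xi$ on $\L_G$ and $c_{a,u}\ne0$ for
$u\in U'_a$, and we set all other values equal to $0$.

Consequently the image of $\Phi_\sss$ is $Z_\sss$. Moreover, if $\Phi_\sss(\omega)=0$,
then $\xi$ vanishes on $\L_F$, because $k[\ZZ^e]$ is a domain. So $\omega$ is the
origin. A linear map on a closed cone that sends only the origin to $0$ is finite.
Hence $\Phi_\sss$ is finite, and $Z_\sss$ is closed and irreducible.

By Lemma \ref{Ps}(b) the open torus of $\Spec k[P_\sss]$ is the open subset of
$V_\sss$ on which all coefficients are nonzero. The map $\Phi_\sss$ is injective on
generic pairs. In fact, $p_a$ is the product of those monic primes $q$ for which
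the function $a_q$ of Proposition \ref{factor} equals $a$, and $\chi$ is determined
by that proposition as well.

The differential of $\Phi_\sss$ at a generic pair is also injective. Let
$(\dot\chi,\dot p)$ be a tangent vector in its kernel. Then
$$
\frac{\dot\chi(x)}{\chi(x)}+\sum_aa(x)\frac{\dot p_a}{p_a}=0,\qquad x\in\L_F.
$$
An element $a$ of the Hilbert basis is not divisible by an integer $>1$ in $A(F)$.
So there is $x\in\L_F$ such that $a(x)\ne0$ in $k$. Since $p_a$ is coprime to the
other polynomials, it divides $\dot p_a$. But $\N(\dot p_a)\subset D_a=\N(p_a)$,
so $\dot p_a$ is a scalar multiple of $p_a$. Its constant term is $0$, whence
$\dot p_a=0$. Then $\dot\chi=0$ as well. Thus $\Phi_\sss$ is separable and
generically injective, and (a) follows.

By (a) and Lemma \ref{gen} the morphisms defined by generic pairs are dense in
$Z_\ttt$. So Lemma \ref{contain} gives the first assertion of (b). By Corollary
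\ref{every} the finitely many sets $Z_\sss$ cover $\Hom(k[P],k[Q])$, and this gives
the second.

The dimension in (c) is that of $k[P_\sss]$. Since $\Phi_\sss$ is linear, finite and
birational, the degree of $Z_\sss$ is the multiplicity of $k[P_\sss]$. This is
$(\delta-1)!$ times the volume of $P_\sss$ with respect to the lattice generated by
the differences of its lattice points. By Lemma \ref{Ps}(b) the volume is the
integral over $F$ of the volumes of the fibers $\prod_aa(x)\Delta_{d_a}$.
\end{proof}

\begin{example}\label{square}
(a) Let $P=\Delta_m$. Then $\H(P)$ consists of the barycentric coordinates. There
is one maximal structure, in which all $D_a$ are translates of $Q$. The polytope
$P_\sss$ is a unit simplex, and we recover the vector space of
$(m+1)\times\#\L_Q$ matrices.

(b) Let $P$ be the unit square. Then $\H(P)=\{x_1,\,1-x_1,\,x_2,\,1-x_2\}$, and a
morphism is a singular $2\times2$ matrix with entries in $k[Q]_1$. For $Q=[0,c]$
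there are $c+1$ maximal structures. They have $F=P$, $\mu=0$ and
$$
D_{x_1}=D_{1-x_1}=[0,i],\qquad D_{x_2}=D_{1-x_2}=[0,c-i],\qquad i\in[0,c].
$$
By Theorem \ref{comp}(c) the components have dimension $2c+3$ and degree
$\binom{2c+2}{2i+1}$. The degrees add up to $2^{2c+1}$, as they should for the
$2c+1$ quadrics given by the coefficients of the determinant.
\end{example}

The independence of the field extends to the number of points.

\begin{proposition}\label{count}
There is a polynomial $h\in\QQ[T]$, depending only on $P$ and $Q$, such that the
number of morphisms $k[P]\to k[Q]$ is $h(\#k)$ for every finite field $k$.
\end{proposition}

\begin{proof}
Put $T=\#k$. For an anchored lattice polytope $D$ of positive dimension let $\rho_D$
be the number of monic primes with Newton polytope $D$. If $D$ has $v$ vertices,
then unique factorization gives
$$
(T-1)^{v-1}T^{\#\L_D-v}=\rho_D+\sum\prod_i\binom{\rho_{D_i}+m_i-1}{m_i}.
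$$
The sum runs over the decompositions $D=\sum m_iD_i$ with $\sum m_i\ge2$ and pairwise
different anchored lattice polytopes $D_i$ of positive dimension. By induction on
$\#\L_D$, the number $\rho_D$ is a polynomial in $T$ whose coefficients do not
depend on $k$.

We sort the data of Proposition \ref{factor} by $F$, by $\mu$, and by the numbers
$m(a,D)$ of primes $q$ with $a_q=a\ne0$ and $\N(q)=D$. The condition in that
proposition depends only on these invariants. It admits finitely many of them,
since it forces $D\subset Q-Q$ and $\sum m(a,D)a(x)<\#\L_Q$ for all $x\in\L_F$. With
$m_D=\sum_am(a,D)$, each admissible choice accounts for
$$
(T-1)^{\dim F+1}\prod_D\frac{\rho_D(\rho_D-1)\cdots(\rho_D-m_D+1)}{\prod_am(a,D)!}
$$
morphisms. It remains to add $1$ for the zero morphism.
\end{proof}

\section{Ranks and embeddings}\label{ranks}

The field $k$ is again arbitrary. Let $\sss$ be a Minkowski structure. Every choice
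$u=(u_a)$ of lattice points $u_a\in U_a$ defines a lattice map
$$
\phi_u:F\to Q,\qquad\phi_u(x)=\mu(x)+\sum_aa(x)u_a.
$$
The monomial morphism $k[\phi_u]\circ\pi_F$ is the special case $\xi=1$,
$p_a=y^{u_a}$ of \eqref{param}. Its image has Krull dimension $1+\dim\phi_u(F)$.

\begin{theorem}\label{rank}
For every morphism $f=f(\sss;\xi,p)$ one has
$$
\dim\Im(f)\le1+\max_u\dim\phi_u(F).
$$
In particular, over an algebraically closed field the function $\dim\Im(f)$
attains its maximum on each component of $\Hom(k[P],k[Q])$ at a monomial morphism.
\end{theorem}

\begin{proof}
We first pass to characteristic $0$. Let $K=\QQ(c_{a,u})$ with indeterminates
$c_{a,u}$, $(a,u)\in U$. Put $\tilde p_a=\sum_uc_{a,u}y^u$, and let
$\tilde f=f(\sss;1,\tilde p)$ be the corresponding morphism over $K$. The degree $m$
component of $\Im(f)$ is contained in the span of the elements
$$
y^{\mu(s)}z^m\prod_ap_a^{a(s)},\qquad s\in S_F,\quad\deg s=m.
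$$
Their coefficient matrix is a specialization of the corresponding matrix for
$\tilde f$, which has entries in $\ZZ[c_{a,u}]$. Specialization does not increase the
rank. So the Hilbert function of $\Im(f)$ is bounded by that of $\Im(\tilde f)$, and
$\dim\Im(f)\le\dim\Im(\tilde f)$.

By the Jacobian criterion, $\dim\Im(\tilde f)$ is the rank of the matrix of
logarithmic derivatives of the elements $\tilde f_xz$ with respect to
$z,y_1,\dots,y_e$. Its rows are
$$
\Bigl(1,\ \mu(x)+\sum_aa(x)\eta_a\Bigr),\qquad x\in\L_F,
$$
where
$$
\eta_a=\sum_{u\in U_a}\theta_{a,u}\,u,\qquad
\theta_{a,u}=\frac{c_{a,u}y^u}{\tilde p_a},\qquad\sum_{u\in U_a}\theta_{a,u}=1.
$$
The vector $\eta_a$ enters the matrix through a summand of rank at most $1$, the
product of the column $(a(x))_x$ and the row $(0,\eta_a)$. Hence every minor $M$ is
an affine function of each $\eta_a$ separately. It follows that
$$
M(\eta)=\sum_{u=(u_a)}\Bigl(\prod_a\theta_{a,u_a}\Bigr)M(u).
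$$
If $M(\eta)\ne0$, then $M(u)\ne0$ for some $u$. But $M(u)$ is a minor of the matrix
with rows $(1,\phi_u(x))$, whose rank is $1+\dim\phi_u(F)$.
\end{proof}

\begin{corollary}\label{emb}
For lattice polytopes $P$, $Q$ and any field $k$ the following are equivalent:
\begin{itemize}
\item[(a)] there is an injective morphism $k[P]\to k[Q]$;
\item[(b)] there is an injective lattice map $P\to Q$.
\end{itemize}
\end{corollary}

\begin{proof}
An injective lattice map induces an injective morphism. Conversely, an injective
morphism has support $P$, and its image has dimension $1+\dim P$. By Corollary
\ref{every} and Theorem \ref{rank} there is $u$ with $\dim\phi_u(P)=\dim P$.
\end{proof}

For $Q=c\Delta_n$ this says the following. If the projective toric variety of $P$
admits a dominant rational map from $\PP^n$ given by forms of degree $c$, then it
admits one given by monomials of degree $c$.

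\begin{example}
(a) In Corollary \ref{emb} one cannot require an isomorphism of $P$ with a lattice
subpolytope of $Q$. The unit square maps bijectively onto
$Q=\conv(\pm(1,0),\pm(0,1))$ by a lattice map. However, the lattice subpolytopes of
$Q$ with exactly four lattice points are triangles. So condition (b) is the only
form in which the embedding conjecture can hold.

(b) There is no analogous statement for surjections. Let $P$ be the triangle with
vertices $(2,1,0)$, $(0,2,1)$, $(1,0,2)$. Its only further lattice point is the
barycenter $(1,1,1)$. The formula $f_x=y^{x_2}(1+y)^{x_3}$ defines a surjection
$k[P]\to k[3\Delta_1]$. A monomial surjection would map the four lattice points
bijectively to $0,1,2,3$. This is impossible, since the four values add up to four
times the value at the barycenter.
\end{example}

\section{Non-polytopal targets}\label{nonp}

For a finite set $B\subset\ZZ^e$ let $k[B]$ be the algebra generated by the $y^uz$,
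$u\in B$. In Proposition \ref{factor} we used that membership in $k[Q]_1$ can be
read off from the Newton polytope. For $k[B]$ this is no longer so, and Theorem
\ref{comp} fails as badly as possible.

\begin{theorem}\label{univ}
Let $k$ be algebraically closed of characteristic $0$, let $P$ be the unit square,
and let $Y$ be a geometrically integral variety over $\QQ$. Then there is a finite set
$B$ such that $\Hom(k[P],k[B])$ has an irreducible component that is stably
birational to $Y_k$.
\end{theorem}

We use Mn\"ev's universality theorem \cite{Mn} in the form given in
\cite[Chap.\ I]{La}. It provides a simple matroid of rank $3$, say on $[1,m]$, whose
realization space $R\subset(\PP^2_k)^m$ is irreducible and stably birational to
$Y_k$.

\begin{proof}
Let $n$ be the number of lines (flats of rank $2$) of the matroid. Every line contains
at least two points, and every point lies on at least two lines. We identify $k^3$
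with the polynomials of degree $\le2$ in a variable $t$. The coefficient of $t^2$ in
$pq$ defines a nondegenerate pairing $\langle p,q\rangle$ on this space. Put
$$
Q=\conv(e_1,\dots,e_m)\times\conv(e'_1,\dots,e'_n)\times[0,4]\subset\RR^m\times\RR^n\times\RR.
$$
Let $B$ be obtained from $\L_Q$ by removing the points $(e_j,e_l',2)$ for which $j$
lies on the line $l$. Then $\Hom(k[P],k[B])$ is a closed subset of
$\Hom(k[P],k[Q])$.

Consider quadruples of polynomials
$$
g_i=\sum_{j=1}^my_j\,p_{ij}(t),\qquad h_i=\sum_{l=1}^ny'_l\,q_{il}(t),\qquad i=1,2,
$$
with $p_{ij},q_{il}\in k^3$. The matrices $(g_ih_{i'})$ make up a set $Z_\ttt$. The
face of $\ttt$ is $P$. Its polytopes are translates of
$C=\conv(e_j)\times[0,2]$ for $x_1$ and $1-x_1$, and of $C'=\conv(e'_l)\times[0,2]$
for $x_2$ and $1-x_2$. Since $C+C'=Q$, none of them can be enlarged, and $\ttt$ is
maximal by \eqref{same}. Moreover, $\Spec k[P_\ttt]$ is the Segre cone of tensors
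$(g_1,g_2)\otimes(h_1,h_2)$, and $\Phi_\ttt$ is multiplication.

Let $X$ be the preimage of $\Hom(k[P],k[B])$ in this cone. It is defined by
\begin{equation}\label{inc}
\langle p_{ij},q_{i'l}\rangle=0\qquad\text{for all }i,i'\text{ and all }j\in l.
\end{equation}
Let $X^\circ\subset X$ be the open subset on which the $p_{1j}$ are pairwise
independent, the $q_{1l}$ are pairwise independent, and the triples of $p_{1j}$
that are not collinear in the matroid are independent. On $X^\circ$ the $p_{1j}$
realize the matroid, by \eqref{inc}. This realization determines the $q_{il}$ and
the $p_{2j}$ up to scalar factors, since each of them is orthogonal to two
independent vectors. Thus $X^\circ$ is a Zariski locally trivial bundle over $R$ with
irreducible rational fibers. So it is irreducible and stably birational to $Y_k$.

Let $\omega$ be a general point of $X^\circ$. Since $R$ is stable under projective
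transformations, $\N(g_i)=C$ and $\N(h_i)=C'$. Each $g_i$ is linear in the $y_j$, and
its coefficients span $k^3$ and so have no common root. Therefore $g_i$ is prime,
and the same holds for $h_i$. For general scalar factors the four primes are
pairwise non-associated. Hence $f=\Phi_\ttt(\omega)$ comes from a generic pair. By
Lemma \ref{contain} the only component of $\Hom(k[P],k[Q])$ through $f$ is
$Z_\ttt$.

Furthermore $\omega$ is the only preimage of $f$. Indeed, another factorization of the
matrix multiplies the $g_i$ by a rational function and the $h_i$ by its inverse.
By coprimality this function is a monomial, and by the Newton polytopes it is a
constant.

Since $\Phi_\ttt$ is finite, $\Phi_\ttt(X\setminus X^\circ)$ is closed, and it does not
contain $f$. Hence $\Hom(k[P],k[B])$ coincides with $\Phi_\ttt(X^\circ)$ near $f$, and
the closure of $\Phi_\ttt(X^\circ)$ is an irreducible component. As $\Phi_\ttt$ is
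generically injective on $X^\circ$ and the characteristic is $0$, this component is
birational to $X^\circ$.
\end{proof}

\end{document}
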